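\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Mediator-Independent Bound on the Hidden Matter Potential of Sterile Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light sterile neutrinos with a hidden coupling to electrons feel a new matter potential, whose strength $G_X$ was limited by MINOS data to $G_X/G_F<92.4$. We show that analyticity and unitarity tie this potential to a minimum transfer of energy from the $e^\pm$ plasma of the early universe. The result does not depend on the active--sterile mixing, or on the number, widths and relative signs of the mediators. It involves only the scale $M$ below which the hidden sector has no resonance. For a thermal hidden sector and a standard expansion below $100$ MeV, the primordial abundances give $|G_X|/G_F<0.87$, $0.12$ and $0.055$ at $2\sigma$ C.L. for $M\geq20$ MeV, $100$ MeV and $1$ GeV. These limits are 100 to 1600 times stronger than the MINOS one. They are 2 to 35 times stronger than the white dwarf limit, which is the best earlier mediator-independent constraint known to us.
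\end{abstract}

\maketitle

\section{Introduction}

Three mixed neutrinos describe nearly all oscillation data, but several anomalies keep alive the interest in a fourth, sterile state with a mass in the eV range. Oscillations would thermalize such a state before Big Bang Nucleosynthesis (BBN), unless a new force suppresses its mixing in the plasma~\cite{Hannestad,Dasgupta}. If the force also acts on ordinary matter~\cite{Pospelov}, the sterile neutrino acquires a matter potential. Its size relative to the neutral current potential of the Standard Model (SM) is $\alpha=G_X/G_F$.

Tabrizi and Peres studied a light gauge boson coupled to sterile neutrinos and charged leptons (the $\nu_s$HI model). From MINOS data they obtained $\alpha<92.4$ at $2\sigma$ C.L., for $\sin^2\theta_{14}=0.025$ and $\theta_{34}=0$~\cite{TP}. The limit of Kopp and Welter corresponds to $|\alpha|\lesssim40$, unless $\sin^2\theta_{24}\lesssim10^{-3}$~\cite{KW}. Large potentials have since been invoked to accommodate the anomalies~\cite{Denton}, most recently with $\alpha\simeq20$~\cite{CP}. At low energy, oscillations measure the potential multiplied by two mixing angles~\cite{CP}, so these limits all fade when the mixing is small.

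A coupling to electrons can also be constrained without any mixing. Plasmon decay in white dwarfs probes it at almost zero momentum, where the details of the mediator do not matter. In our normalization the result of Ref.~\cite{Dreiner} is $|\alpha|<1.9$ at 90\% C.L. Hotter systems can do better: there are limits from dark radiation~\cite{Dreiner,Luo,Adshead} and from supernovae~\cite{Manzari}. In particular, Adshead, Ralegankar and Shelton showed that the energy transferred through a \emph{given} mediator yields limits insensitive to the rest of the hidden sector~\cite{Adshead}. These systems, however, probe large timelike momenta, while the potential is an amplitude at zero momentum. To connect the two, one assumes a contact operator or a single pole. The connection is lost if the mediators are broad, form a continuum, or interfere destructively.

In this work we remove that assumption. We show that an analytic amplitude cannot be large at the origin while remaining small along its cut, and we turn this into a limit on $\alpha$. The mathematical tool is the method of unitarity bounds for hadronic form factors~\cite{Meiman,Okubo,BGL}, including the use of the elastic phase~\cite{Caprini}. The new step is to replace the QCD input of that method by the thermal history of the universe. We know of no earlier bound on a matter potential obtained in this way. The $\nu_s$HI model is a special case, to which we return at the end.

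\section{The Formalism}

We consider a hidden sector containing a left-handed sterile neutrino $\nu_s$, whose mass is negligible at the energies of interest. It couples to the electron current through an arbitrary vector operator. The amplitudes involving one electron line and one $\nu_s$ line are then described by
\begin{equation}\label{L}
\mathcal L_{\rm eff}=-F(s)\,(\bar e\gamma^\lambda e)(\bar\nu_s\gamma_\lambda P_L\nu_s),
\end{equation}
where $s$ is the squared momentum flowing between the currents. An axial electron coupling would not contribute to the potential of unpolarized matter. It would only add to the production rate below, so we omit it. With the convention $V_s=-G_XN_e/\sqrt2$ of Ref.~\cite{TP},
\begin{equation}\label{alpha}
V_s=F(0)N_e,\qquad |F(0)|=\frac{|\alpha|G_F}{\sqrt2}.
\end{equation}
The same function determines the unpolarized cross section
\begin{equation}\label{sigma}
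\sigma(e^+e^-\to\nu_s\bar\nu_s)=\frac{s|F(s)|^2}{24\pi}.
\end{equation}
We neglect the electron mass, since only $\sqrt s\geq5$ MeV will be used.

We require three properties of $F$.

\emph{Analyticity.} $F$ is analytic outside $[0,\infty)$, real on the negative axis, continuous up to the cut, and polynomially bounded.

\emph{Unitarity.} The reaction has $J=1$. For initial helicities $h$ its cross section is $12\pi|S_h|^2/s$, with $\sum_h|S_h|^2\leq1$. The spin average obeys $\sigma\leq3\pi/s$, so
\begin{equation}\label{unit}
|F(s)|^2\leq 72\pi^2/s^2 .
\end{equation}

\emph{No resonance below $M$.} For $s<M^2$, $\nu_s\bar\nu_s$ scattering is elastic. By Watson's theorem~\cite{Watson}, $F(s+i0)=\pm|F|e^{i\delta(s)}$ there, where $\delta$ is the $J=1$ phase shift. We take $\delta$ to be H\"older continuous, with
\begin{equation}\label{phase}
|\delta(s)|\leq\frac{\pi}{2}\frac{s}{M^2},\qquad 0\leq s\leq M^2 .
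\end{equation}
This condition defines $M$. A Breit--Wigner phase, $\tan\delta=(\Gamma/M)\,s/(M^2-s)$, satisfies it for any $\Gamma/M\leq2/\pi$. At weak coupling, $M$ is essentially the mass of the lightest mediator. Nothing is assumed about the spectrum above $M$.

We now bound $F(0)$ by an integral over the cut. Choose a scale $\mu\leq M$ and let $R(s)=\sqrt{\mu^2-s}$. This maps the plane cut along $[\mu^2,\infty)$ onto ${\rm Re}\,R>0$, and sends $s=0$ to $R=\mu$. To remove the low-energy cut, we introduce the Muskhelishvili--Omn\`es exponent~\cite{Musk}
\begin{equation}
\Lambda(s)=\frac{R(s)}{\pi}\int_0^{\mu^2}\frac{\delta(s')\,ds'}{(s'-s)\sqrt{\mu^2-s'}} .
\end{equation}
Since $\delta$ is H\"older continuous and $\delta(0)=0$, $\Lambda$ is bounded and continuous up to the cut. For $0<s<\mu^2$ we have ${\rm Im}\,\Lambda(s+i0)=\delta(s)$. For $s>\mu^2$, $R$ is imaginary and ${\rm Re}\,\Lambda=0$. At the origin, Eq.~(\ref{phase}) gives
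\begin{equation}\label{Lam0}
\Lambda(0)\leq\frac{\mu}{2M^2}\int_0^{\mu^2}\frac{ds'}{\sqrt{\mu^2-s'}}=\frac{\mu^2}{M^2}.
\end{equation}

The function $\tilde F=Fe^{-\Lambda}$ is real on $(0,\mu^2)$. By Schwarz reflection it is analytic in the whole half plane ${\rm Re}\,R>0$. On the boundary, $|\tilde F|=|F|$ is bounded because of Eq.~(\ref{unit}), so $\tilde F$ is bounded by the Phragm\'en--Lindel\"of theorem. The subharmonic function $\ln|\tilde F|$ therefore lies below its Poisson integral:
\begin{equation}\label{poisson}
\ln|F(0)|-\Lambda(0)\leq\langle\ln|F|\rangle ,
\end{equation}
where
\begin{equation}
\langle f\rangle=\int_{\mu^2}^\infty ds\,P(s)f(s),\qquad P(s)=\frac{\mu}{\pi s\sqrt{s-\mu^2}} .
\end{equation}
Zeros of $F$, which describe destructive interference, are allowed in Eq.~(\ref{poisson}).

With $s=\mu^2/\sin^2\vartheta$, the average is uniform in $0<\vartheta<\pi/2$. Hence
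\begin{equation}\label{means}
\langle\ln s\rangle=\ln4\mu^2,\qquad \langle\ln(s-\mu^2)\rangle=\ln\mu^2,\qquad
\langle\Theta(\sqrt s-E)\rangle=\frac2\pi\arcsin\frac{\mu}{E},
\end{equation}
the last for $E\geq\mu$. In particular $e^{-\langle\ln P\rangle}=4\pi\mu^2$. For any positive weight $w$ with finite $\langle|\ln w|\rangle$, Jensen's inequality gives
$$\int_{\mu^2}^\infty ds\,w|F|^2=\big\langle w|F|^2/P\big\rangle\geq\exp\big\langle\ln(w|F|^2/P)\big\rangle .$$
Inserting Eqs.~(\ref{Lam0}) and (\ref{poisson}), we obtain
\begin{equation}\label{master}
\int_{\mu^2}^\infty ds\,w(s)|F(s)|^2\;\geq\;4\pi\mu^2\,e^{\langle\ln w\rangle}\,e^{-2\mu^2/M^2}\,|F(0)|^2 .
\end{equation}

The constant in Eq.~(\ref{master}) is optimal for $\mu=M$ and $w=\sqrt s$, which is the weight for an ideal radiation era. To see this, saturate Eq.~(\ref{phase}) and take $\tilde F\propto(R+\eta)^{-1/2}(R+\mu)^{-3/2}$ with $\eta\to0^+$. Up to a common factor, the integral tends to $\pi/\mu$ and $|\tilde F(0)|^2$ tends to $1/(8\mu^4)$. Their ratio is $8\pi\mu^3=4\pi\mu^2e^{\langle\ln w\rangle}$.

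\section{The Analysis}

The weight $w$ is supplied by the early universe. We use only the period between $T_2=100$ MeV and $T_1=3$ MeV, before the active neutrinos decouple, and we assume the following.
\begin{enumerate}
\item The expansion below $T_2$ is the standard one, with no entropy injection and no large lepton asymmetry.
\item As in Ref.~\cite{Adshead}, the hidden sector has its own temperature $T_s$. Its chemical potentials vanish, its pressure is at most $\rho_h/3$, and its energy density $\rho_h$ is at least that of the $\nu_s$ gas.
\item Energy exchange follows the Boltzmann equation with vacuum amplitudes. We neglect the feedback on the SM plasma, since the hidden sector will hold less than 4\% of the energy.
\end{enumerate}
Fermi statistics and inverse reactions are kept. Given these assumptions, every step below is an identity or an inequality in the conservative direction.

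The helium and deuterium abundances, without CMB input, give $N_\nu=2.941\pm0.092$. For $N_\nu\geq3$ the upper limit is $\Delta N_\nu<0.151$ at 95.45\% C.L.~\cite{LBT}. Let $\rho_\nu(T)=7\pi^2T^4/120$, let $a$ be the scale factor, and define
\begin{equation}
\Delta(t)=\frac{a^4\rho_h}{a^4(T_1)\,\rho_\nu(T_1)} .
\end{equation}
We impose the BBN limit as $\Delta_1\equiv\Delta(T_1)<0.151$. Later heating by the plasma can only add to $\Delta$. Later conversion of active into sterile neutrinos conserves their total energy and depletes $\nu_e$, which raises the helium yield further~\cite{Dolgov}.

We first bound $T_s$. The SM degrees of freedom satisfy $g_S,g_\rho\leq18$ for $T\leq100$ MeV, and $g_S,g_\rho\leq11.1$ for $T\leq15$ MeV~\cite{Borsanyi}. Entropy conservation gives
$$\Delta\geq(10.75/g_S)^{4/3}(T_s/T)^4\geq0.5\,(T_s/T)^4 .$$
Heat flows from the hotter sector to the colder one, so $\Delta$ can decrease only while $\Delta>0.5$. If $T_s/T$ ever reached $4/5$, $\Delta$ would exceed $0.2$ and stay above it. Therefore $T_s<4T/5$ throughout. It follows that every other channel, including active--sterile oscillations, heats the hidden sector. We may drop these channels, and this is why the mixing does not enter.

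Next we compute the rate. For $e^+(E_1)\,e^-(E_2)\leftrightarrow\nu_s(E_3)\,\bar\nu_s(E_4)$ with total energy $\omega$, the net statistical factor is $e^{-\omega/T}\mathcal B$, where
\begin{equation}
\mathcal B=\frac{1-e^{-\omega(1/T_s-1/T)}}{(1+e^{-E_1/T})(1+e^{-E_2/T})(1+e^{-E_3/T_s})(1+e^{-E_4/T_s})} .
\end{equation}
The usual reduction of the collision integral~\cite{GG}, with Eq.~(\ref{sigma}), gives the energy transferred per unit time and volume,
\begin{equation}\label{C}
\mathcal C=\frac{T}{8\pi^4}\int ds\,s^2\sigma\,K_2(x)\,\overline{\mathcal B}
=\frac{T}{192\pi^5}\int ds\,s^3|F|^2K_2(x)\,\overline{\mathcal B},\qquad x=\frac{\sqrt s}{T}.
\end{equation}
The bar denotes the energy-weighted Boltzmann average at fixed $s$. In this average the energies $(E,E')$ of either pair have the distribution $\Theta(4EE'-s)\,\omega\,e^{-\omega/T}$.

From $T_s<4T/5$ and $\ln(1+z)\leq z$,
\begin{equation}
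-\ln\mathcal B\leq e^{-E_1/T}+e^{-E_2/T}+e^{-5E_3/4T}+e^{-5E_4/4T}+\sum_{n\geq1}\frac{e^{-n\omega/4T}}{n}.
\end{equation}
Each term depends on one pair only, and can be averaged with
$$\int dE\,dE'\,\Theta(4EE'-s)\,(E+E')\,e^{-(bE+cE')/T}=\frac{b+c}{2bc}\,sT\,K_2(\sqrt{bc}\,x).$$
Jensen's inequality then gives $\overline{\mathcal B}\geq e^{-\ell(x)}$, where, with $\lambda_n=1+n/4$,
\begin{equation}
\ell(x)=\frac{1}{K_2(x)}\Big[\frac32K_2(\sqrt2x)+\frac{13}{9}K_2\Big(\frac{3x}{2}\Big)+\sum_{n\geq1}\frac{K_2(\lambda_nx)}{n\lambda_n}\Big].
\end{equation}

We now integrate $d(a^4\rho_h)/dt\geq a^4\mathcal C$. We use $dt\geq|dT|/(HT)$ and $H=\pi\sqrt{g_\rho/90}\,T^2/M_P$, with $M_P=2.435\times10^{21}$ MeV. Changing variables from $T$ to $x$,
\begin{equation}\label{yield}
\Delta_1\geq A\int ds\,\sqrt s\,\varphi(s)|F(s)|^2,\qquad
\varphi(s)=\int_{\sqrt s/T_2}^{\sqrt s/T_1}dx\,p(x)\,e^{-\ell(x)}D .
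\end{equation}
Here $p(x)=2x^4K_2(x)/(15\pi)$ has unit integral, $D=(10.75/g_S)^{4/3}(10.75/g_\rho)^{1/2}$, and
\begin{equation}
A=\frac{75M_P}{112\,\pi^7}\sqrt{\frac{90}{10.75}}=1.56\times10^{18}\ {\rm MeV}.
\end{equation}
We have $D>0.388$ below 100 MeV, and $D>0.94$ below 15 MeV.

To bound $\varphi$ we need a few properties of $p$ and $\ell$. Integration by parts gives
\begin{equation}
I(x)\equiv\int_x^\infty p=\frac{2}{15\pi}\Big[(x^4+15x^2)K_1(x)+(5x^3+15x)K_0(x)+15\int_x^\infty K_0\Big].
\end{equation}
From tabulated values, $I(1.2)>0.95$, $I(2)>0.851$, $I(6)<0.168$ and $I(10)<0.014$. The slope $-p'/p=K_1/K_2-2/x$ is always below 1. It exceeds $0.6$ for $x\geq10$, because $K_1/K_2\geq x/(x+2)$. For $y\geq0$ we therefore have
\begin{equation}\label{tails}
I(2+y)\geq I(2)\,e^{-y},\qquad I(10+y)\leq I(10)\,e^{-0.6y}.
\end{equation}

Since $K_1/K_2$ increases with $x$, the ratio $K_2(\lambda x)/K_2(x)$ decreases for $\lambda>1$, and so does $\ell$. This ratio equals $\lambda^{-2}$ at $x=0$, and its mean over $p$ is $\lambda^{-5}$. Thus
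\begin{align}
\ell(0)&=\frac34+\frac{52}{81}+\sum_n\frac{1}{n\lambda_n^3}=0.7500+0.6420+0.8077<2.2,\\
\int_0^\infty p\,\ell\,dx&=\frac{3}{2^{7/2}}+\frac{13}{9}\Big(\frac23\Big)^5+\sum_n\frac1{n\lambda_n^6}<0.2652+0.1903+0.3247<0.781 .
\end{align}
The first line gives $e^{-\ell}>0.11$. Because $\ell$ decreases, its mean over any tail $x>x_a$ is also below $0.781$. Applying Jensen's inequality to that tail, and using $e^{-\ell}\leq1$ above $x_b$,
\begin{equation}\label{window}
\int_{x_a}^{x_b}p\,e^{-\ell}dx\geq0.457\,I(x_a)-I(x_b).
\end{equation}

From here on all energies are in MeV, and $(z)_+=\max(z,0)$. There are three ranges.
\begin{itemize}
\item For $\sqrt s\geq30$, use Eqs.~(\ref{tails}) and (\ref{window}) with $x_a=\sqrt s/100$ and $x_b=\sqrt s/3$. Since $0.6(x_b-10)\geq(x_a-2)_+$, we get $\varphi\geq0.388\,(0.457\times0.851-0.014)\,e^{-(x_a-2)_+}$.
\item For $18\leq\sqrt s\leq30$, keep only $2\leq x\leq6$, where $T\leq15$. Then $\varphi\geq0.94\,(0.457\times0.851-0.168)>0.2$.
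\item For $5\leq\sqrt s\leq18$, keep only $T\leq15$, that is, $x_b/5\leq x\leq x_b$ with $x_b=\sqrt s/3$. As $p/x^2$ decreases, the integral of $p$ over this range is at least $(x_b/6)^3[I(1.2)-I(6)]$. Then $\varphi\geq0.94\times0.11\times0.78\,(\sqrt s/18)^3$.
\end{itemize}
Together these give, for all $\sqrt s\geq5$,
\begin{equation}\label{phi}
\varphi(s)\geq0.145\,\min\{1,(\sqrt s/22)^3\}\;e^{-(\sqrt s-200)_+/100}.
\end{equation}

This weight cannot yet be used in Eq.~(\ref{master}), because its exponential tail makes $\langle\ln w\rangle$ diverge logarithmically. The plasma alone does not prevent $F$ from being enormous at energies that it never reaches. Unitarity does. We stop the exponential at $\sqrt s=4800$ and define
\begin{equation}
w=0.145\,A\sqrt s\,\min\{1,(\sqrt s/22)^3\}\,e^{-u},\qquad u=\min\{(\sqrt s-200)_+/100,\;46\}.
\end{equation}
We apply Eq.~(\ref{yield}) below that energy and Eq.~(\ref{unit}) above it. For $\mu\geq5$,
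\begin{equation}\label{upper}
\int_{\mu^2}^\infty ds\,w|F|^2\leq\Delta_1+0.145\,A\,e^{-46}\,\frac{144\pi^2}{4800}<\Delta_1+0.001<0.152 .
\end{equation}
For $\mu\leq140$, Eq.~(\ref{means}) and $\arcsin y\leq y+(\pi/2-1)y^3$ give
\begin{equation}
\langle u\rangle=\frac{2}{100\pi}\int_{200}^{4800}dE\,\arcsin\frac\mu E
\leq\frac{2\mu}{100\pi}\,(\ln24+0.14)<\frac{\mu}{47}.
\end{equation}
Equations (\ref{alpha}), (\ref{master}) and (\ref{upper}) now combine into
$$0.152>0.145\times4\pi AG_F^2\;\alpha^2\mu^3\,\min\{1,(\mu/22)^3\}\,e^{-\mu/47-2\mu^2/M^2}.$$
The prefactor is $0.145\times4\pi AG_F^2=3.87\times10^{-4}\ {\rm MeV}^{-3}$. We arrive at our main result, valid at $2\sigma$ C.L. for any $\mu$ with $5\ {\rm MeV}\leq\mu\leq\min(M,140\ {\rm MeV})$:
\begin{equation}\label{result}
\frac{|G_X|}{G_F}<20\,\Big(\frac{\rm MeV}{\mu}\Big)^{3/2}\max\Big\{1,\Big(\frac{22\ {\rm MeV}}{\mu}\Big)^{3/2}\Big\}\,
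\exp\Big(\frac{\mu^2}{M^2}+\frac{\mu}{94\ {\rm MeV}}\Big).
\end{equation}
It holds for both signs of the potential. If the BBN limit is relaxed to $\Delta N_\nu<0.2$, the derivation is unchanged and the coefficient becomes 23.

\begin{table}[t]
\caption{\label{tab}Upper limits from Eq.~(\ref{result}), and the factors by which they improve on MINOS ($\alpha<92.4$~\cite{TP}) and on white dwarfs ($|\alpha|<1.9$~\cite{Dreiner}).}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$M$ (MeV), at least & $\mu$ (MeV) & Limit on $|\alpha|$ & Gain over MINOS & Gain over white dwarfs\\
\hline
5 & 5 & 48 & 1.9 & --\\
10 & 10 & 6.3 & 14 & --\\
20 & 20 & 0.87 & 100 & 2.2\\
30 & 24 & 0.42 & 220 & 4.5\\
50 & 40 & 0.23 & 400 & 8\\
100 & 64 & 0.12 & 770 & 16\\
300 & 115 & 0.064 & 1400 & 30\\
1000 & 140 & 0.055 & 1600 & 35\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the resulting limits. For the stellar comparison, Ref.~\cite{Dreiner} finds $(C_xG_x/C_VG_F)^2<0.99$ with $C_V=0.964$. Matching to Eq.~(\ref{L}) gives $|F(0)|=\sqrt2\,C_xG_x$, hence $|\alpha|<1.9$. Our bound is the stronger one above $M\simeq15$ MeV. For $M\geq20$ MeV the hidden potential must be smaller than the SM neutral current potential. The value $\alpha\simeq20$ favored in Ref.~\cite{CP} is excluded for $M\geq10$ MeV if electrons are the source. The neutron-sourced benchmark of that paper is not affected.

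It is instructive to see how much the generality costs. If $F$ is assumed constant, Eqs.~(\ref{yield}) and (\ref{phi}) give $|\alpha|<0.02$. A large $M$ does not by itself justify this assumption. At $\sqrt s=1$ GeV, unitarity allows $|F|$ to exceed the tested value of $F(0)$ by more than $10^7$, so higher-derivative terms can cancel the constant at thermal energies. The last row of Table~\ref{tab} shows that no such cancellation can weaken the limit by as much as a factor of three.

The $\nu_s$HI model has a single boson of mass $M_X$, with couplings $g'_l$ to charged leptons and $g'_s$ to $\nu_s$. In the normalization of Ref.~\cite{TP}, $|F|=g_eg_\nu/|M_X^2-s-iM_X\Gamma|$, where we set $g_e=g'_l/2$ and $g_\nu=g'_s/2$. Equation~(\ref{result}) applies with $M\simeq M_X$. If the boson is also narrow and decays mainly to $\nu_s\bar\nu_s$, then $\Gamma=g_\nu^2M_X/24\pi$, and Eq.~(\ref{yield}) becomes $\Delta_1\geq24\pi^2A\,\varphi(M_X^2)\,g_e^2/M_X$. For $22\leq M_X/{\rm MeV}\leq200$ this gives
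\begin{equation}\label{pole}
g'_l<1.1\times10^{-10}\Big(\frac{M_X}{\rm MeV}\Big)^{1/2},\qquad
|\alpha|<3.3\,g'_s\Big(\frac{\rm MeV}{M_X}\Big)^{3/2}.
\end{equation}
This special case is the familiar resonant freeze-in limit~\cite{Adshead}, written for the present model. At $g'_s=1.6\times10^{-2}$, the secret-interaction coupling singled out in Ref.~\cite{TP}, it requires $|\alpha|<6\times10^{-4}$ over this mass range. With the full Eq.~(\ref{phi}), $g'_l<2\times10^{-7}$ for all $M_X$ between 5 MeV and 1 GeV. This is more than three orders of magnitude below the $(g-2)_\mu$ band considered there.

\section{Conclusions}

We have shown that a sterile matter potential sourced by electrons implies a minimum amount of dark radiation, whatever the mediators are. The link is the inequality (\ref{master}), which follows from analyticity and Watson's theorem, with unitarity controlling energies beyond the reach of the plasma. Current primordial abundances then require $|G_X|<G_F$ for $M\geq20$ MeV, and $|G_X|<0.055\,G_F$ for $M\geq1$ GeV, for any active--sterile mixing.

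Unlike the oscillation limits, the result relies on the cosmological and kinetic assumptions listed in Sec.~III. It does not cover couplings to nucleons alone, or mediators lighter than 5 MeV, and below about 15 MeV white dwarfs remain more restrictive. For a specified narrow boson or contact operator, dedicated cosmological and supernova analyses can give smaller numbers. Since Eq.~(\ref{master}) holds for a general weight, the same method could free those analyses from their assumptions about the mediator.

\end{document}
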